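\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\M}{\mathscr M}
\newcommand{\N}{\mathscr N}
\newcommand{\I}{\mathscr I}
\newcommand{\X}{\mathfrak X}
\newcommand{\D}{\mathscr D}
\newcommand{\BH}{\mathscr B(\mathscr H)}
\newcommand{\f}{\varphi}
\newcommand{\e}{\varepsilon}
\newcommand{\OL}{\mathrm{OL}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\trace}{\operatorname{trace}}
\newcommand{\Pf}{{\bf Proof. }}
\newcommand{\bl}{\ $\blacksquare$\medskip}

\begin{document}

\title[The Lifshits--Krein formula for monotone traces]
{The Lifshits--Krein trace formula\\ for arbitrary monotone traces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the formula $\f(f(A)-f(B))=\int f'\,d\nu$ for every monotone
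(fully symmetric) trace $\f$ on an ideal of a semifinite von Neumann algebra
and for every Lipschitz function $f$ for which the left-hand side is defined.
This covers both normal traces and Dixmier traces. The spectral shift $\nu$ is
finitely additive and obeys the sharp bound $\|\nu\|\le\f(|A-B|)$; for the
normal trace it is the usual integrable function. For ideals of compact
operators we show that the class of traces cannot be enlarged, and we find the
maximal classes of functions.
\end{abstract}

\maketitle
\tableofcontents

\section{\bf Introduction}

In this paper we determine the traces for which there is a Lifshits--Krein
formula, and the functions to which the formula applies. In its classical form,
due to Lifshits \cite{L} and Krein \cite{Kr}, it assigns to self-adjoint
operators $A$ and $B$ with trace class difference a function $\xi\in L^1(\R)$
such that
\begin{equation}\label{LK}
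\trace\big(f(A)-f(B)\big)=\int_\R f'(s)\xi(s)\,ds
\end{equation}
for sufficiently nice $f$. Moreover, $\|\xi\|_{L^1}\le\trace|A-B|$, and
$\xi\ge0$ if $A\ge B$. Krein asked whether all Lipschitz functions are
admissible. Farforovskaya \cite{Fa} showed that they are not, since $f(A)-f(B)$
need not be of trace class. Peller \cite{Pe} proved that \eqref{LK} holds for all
such pairs exactly when $f$ belongs to the class $\OL(\R)$ of operator Lipschitz
functions. His theorem has since been carried over to other kinds of pairs; see,
for example, \cite{AP2} and \cite{APZ}.

Less is known for other traces. For the normal trace of a semifinite von Neumann
algebra, $\xi$ was constructed in \cite{CP}, \cite{ADS} and \cite{PSZ}, and
the last paper gives the formula for the Besov class $B^1_{\infty,1}$; see also
\cite{CCGP}. Dykema and Skripka \cite{DS} treated traces on normed ideals,
including Dixmier traces. They obtained the formula for classes of smooth
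functions, with $\xi\,ds$ replaced by a measure that can be singular; see also
\cite{PSUZ}. The proof in \cite{Pe} interchanges the trace with a series and an
integral, and for a singular trace these steps are not available.

We work with the traces $\f$ that respect Hardy--Littlewood submajorization, and
we call them {\it monotone}. Our main result, Theorem \ref{main}, says that {\it
if $\f$ is a monotone trace on an ideal $\I$ of a semifinite von Neumann algebra
and $A-B\in\I$, then there is a finitely additive measure $\nu$ with
$\|\nu\|\le\f(|A-B|)$, positive if $A\ge B$, such that
\begin{equation}\label{gen}
\f\big(f(A)-f(B)\big)=\int_\R f'\,d\nu
\end{equation}
for every Lipschitz function $f$ with $f(A)-f(B)\in\I$. For the normal trace one
can take $d\nu=\xi\,ds$.} The operators $A$ and $B$ may be unbounded, the ideal
need not carry a norm, and $f$ need not be operator Lipschitz. Peller's theorem
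is the case of the usual trace and $f\in\OL(\R)$. Unlike \cite{PSZ}, we consider
only bounded perturbations $A-B$.

For ideals of compact operators the result is sharp in two further respects.

(i) {\it A positive trace admits such a formula only if it is monotone.}

(ii) {\it If $\f\ne0$ is singular and $\I$ is closed under submajorization, then
a Lipschitz function is admissible for all pairs exactly when it lies in
$\OL(\R)$. If the countably additive measure of \cite{DS} is to be used for
bounded pairs, this class shrinks to $\OL(\R)\cap C^1(\R)$.}

The main tool is an estimate for partial sums of eigenvalues, Theorem
\ref{kyfan}. For compact $K=A-B$ and $T=f(A)-f(B)$, with $f$ real and
$|f'|\le1$, it gives
$$
\Big|\sum_{k\le n}\lambda_k(T)\Big|\le(1+\e)\sum_{k\le n}s_k(K)
+C_\e\,n\big(s_{n+1}(T)+s_{n+1}(K)\big),\qquad\e>0.
$$
Here $\lambda_k$ are the eigenvalues in order of nonincreasing modulus and $s_k$
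are the singular values.

Monotone traces are introduced in \S\,\ref{traces}. In \S\,\ref{lip} we estimate
the singular values of $f(A)-f(B)$. A variational problem for spectral
projections is studied in \S\,\ref{var} and is used in \S\,\ref{sums} to prove
the inequality above. The trace formula is proved in \S\,\ref{formula}, and
statements (i) and (ii) in \S\,\ref{max}.

\section{\bf Ideals and monotone traces}\label{traces}

Let $\M$ be a von Neumann algebra on a separable Hilbert space with a normal
faithful semifinite trace $\tau$. We write $\|\cdot\|_p$ for the norm of
$L^p=L^p(\M,\tau)$. On matrices over $\M$ we use the unnormalized trace, again
denoted by $\tau$. The {\it rank} of $T$ is the trace of its support projection;
thus $\|T\|_1\le(\rank T)^{1/2}\|T\|_2$.

Let $\mu_s(T)$, $s>0$, be the generalized singular values of $T$, and put
$\sigma_s(T)=\int_0^s\mu_r(T)\,dr$. We use their standard properties \cite{FK}.
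In particular, $\sigma_s$ is a norm and
$\mu_{s+r}(S+T)\le\mu_s(S)+\mu_r(T)$. For self-adjoint $T\in L^1+\M$ put
$T^{[s]}=T\chi_{(\mu_s(T),\infty)}(|T|)$. Then
\begin{equation}\label{cut}
\rank T^{[s]}\le s,\qquad\|T^{[s]}\|_1\le\sigma_s(T),\qquad
\|T-T^{[s]}\|\le\mu_s(T).
\end{equation}

For $x\in L^\infty(0,\infty)$ let $x^*$ be the nonincreasing rearrangement of
$|x|$. We write $x\prec y$ ({\it submajorization}) if
$\int_0^sx^*\le\int_0^sy^*$ for all $s$. Let $\X$ be a linear space of bounded
functions with $x^*(s)\to0$ as $s\to\infty$, such that $y\in\X$ and $x^*\le y^*$
imply $x\in\X$. Let $\omega$ be a linear functional on $\X$ such that
$$
\omega(x)\le\omega(y)\quad\text{whenever }x,y\in\X,\ \ x,y\ge0,\ \ x\prec y.
$$
For nonincreasing $x\in\X$ put $(\D x)(s)=\frac12x(s/2)$. The function $2\D x$
is the rearrangement of a sum of two disjointly supported copies of $x$, so
\begin{equation}\label{dil}
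\D x\in\X,\qquad\omega(\D x)=\omega(x).
\end{equation}

The set $\I=\{T\in\M:\mu(T)\in\X\}$ is an ideal. For $S,T\ge0$ we have
$\D(\mu(S)+\mu(T))\prec\mu(S+T)\prec\mu(S)+\mu(T)$. Hence
$\f(T)=\omega(\mu(T))$, $T\ge0$, extends to a positive unitarily invariant linear
functional on $\I$. We call $\f$ a {\it monotone trace}; in \cite{LSZ} such
functionals are called fully symmetric. Like every positive trace, it satisfies
$\f(XT)=\f(TX)$ and $|\f(XT)|\le\|X\|\f(|T|)$ for $X\in\M$, $T\in\I$.

The choice $\omega(x)=\int x$ gives $\tau$ on $L^1\cap\M$. A trace is {\it
singular} if it vanishes on operators of finite rank. In that case
\begin{equation}\label{sing}
\f(XT)=0\quad\text{if $T\in\I$ and $X$ is a norm limit of finite rank operators.}
\end{equation}
Dixmier traces on Marcinkiewicz ideals, and their restrictions to smaller ideals
such as the weak trace class, are singular monotone traces.

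For $\M=\BH$ with its usual trace the definition is intrinsic. Every trace on an
ideal of compact operators such that $\f(S)\le\f(T)$ whenever $S,T\ge0$ and
$\mu(S)\prec\mu(T)$ is obtained in this way, with
$\omega(x)=\f\big(\diag\{\int_{n-1}^nx^*\}_{n\ge1}\big)$ for $x\ge0$; see
\cite{LSZ}.

\section{\bf Singular values of operator differences}\label{lip}

From now on $A$ and $B$ are self-adjoint operators affiliated with $\M$, and
$A=B+K$ with $K\in\M$. Let $f$ be a Lipschitz function. For $T\in L^2+\M$ we
write $f(A)-f(B)=T$ if the bounded operator $(f(A)-f(B))(B+i)^{-1}$ equals
$T(B+i)^{-1}$. Such a $T$ is unique, and it is self-adjoint if $f$ is real. In
the resolvent, $B$ can be replaced by any self-adjoint element of $B+\M$, so
these differences add in the usual way.

Differences reduce to commutators as follows. Put
$\widehat T=\left(\begin{smallmatrix}0&T\\T&0\end{smallmatrix}\right)$ and let
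$E_R$ be the spectral projection of $A\oplus B$ for $[-R,R]$. In the algebra
$E_RM_2(\M)E_R$ consider $a=(A\oplus B)E_R$ and
$J=E_R\left(\begin{smallmatrix}0&-i\\i&0\end{smallmatrix}\right)E_R$. Then
\begin{equation}\label{comm}
i[a,J]=E_R\widehat KE_R,\qquad i[f(a),J]=E_R\widehat TE_R .
\end{equation}
For bounded self-adjoint $a$ one has
$\|[f(a),x]\|_2\le\|f'\|_\infty\|[a,x]\|_2$; see \cite{PSW}. By the theorem of
Caspers, Potapov, Sukochev and Zanin \cite{CPSZ},
$\mu_s([f(a),x])\le cs^{-1}\|f'\|_\infty\|[a,x]\|_1$ for bounded self-adjoint
$a$ and $x$, where $c$ is an absolute constant. If $K\in L^2$, the operators
$i[f(a),J]$, $R>0$, are compressions of one another and are bounded in $L^2$, so
they converge in $L^2$. This gives $f(A)-f(B)\in L^2$ and
\begin{align}
\|f(A)-f(B)\|_2&\le\|f'\|_\infty\|K\|_2,\label{HS}\\
\mu_s\big(f(A)-f(B)\big)&\le cs^{-1}\|f'\|_\infty\|K\|_1.\label{weak}
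\end{align}

If $f\in\OL(\R)$, then $f$ is everywhere differentiable and
$f(A)-f(B)=\sum a_n(A)Kb_n(B)$, where $\sum|a_n|^2$ and $\sum|b_n|^2$ are bounded
functions \cite{AP1}. The Cauchy--Schwarz inequality gives Lipschitz estimates in
both $\M$ and $L^1$. Splitting $K$ as in \eqref{cut}, we obtain
\begin{equation}\label{ol}
\mu\big(f(A)-f(B)\big)\prec C_f\,\mu(K),\qquad f\in\OL(\R).
\end{equation}

For a general Lipschitz function there is no operator norm estimate. The next
lemma is our substitute. It has the form of the Bennett--DeVore--Sharpley
inequality for BMO \cite{BDS}; compare the BMO estimates of \cite{CJSZ}. The
proof is an operator version of partial balayage \cite{GS}. In the commutative
setting, an obstacle problem replaces the Calder\'on--Zygmund decomposition in a
similar way in \cite{OSS}.

\begin{lem}\label{bds}
Let $f$ be real, $\|f'\|_\infty\le1$, and suppose that $T=f(A)-f(B)\in L^2+\M$.
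Then for $s>0$ and $k=0,1,\dots$
$$
s^{-1}\sigma_s(T)\le\mu_{2^ks}(T)+(4k+8)\|K\|.
$$
\end{lem}

\Pf Put $m(s)=s^{-1}\sigma_s(T)$. It suffices to prove that
\begin{equation}\label{doub}
m(s)\le m(2s)+4\|K\|.
\end{equation}
Indeed, $2m(2s)\le m(s)+\mu_s(T)$, so \eqref{doub} gives
$m(s)\le\mu_s(T)+8\|K\|$. One applies this at $2^ks$ after using \eqref{doub}
$k$ times.

Since $\widehat T$ is unitarily equivalent to $T\oplus(-T)$, the number
$\sigma_s(T)$ is the supremum of $\tau(\rho\widehat T)$ over $0\le\rho\le1$ with
$\tau(\rho)\le s$. By approximation we may assume that $\rho=E_R\rho E_R$, and we
work in $E_RM_2(\M)E_R$. Put $\partial=[a,\cdot\,]$ and
$\partial_f=[f(a),\cdot\,]$. These are commuting bounded self-adjoint operators
on $L^2$.

Fix $\kappa>0$. The functional
$$
\tfrac12\|\partial u\|_2^2+\tfrac\kappa2\|u\|_2^2+\tfrac12\tau(u)-\tau(\rho u)
$$
is convex, lower semicontinuous and coercive on the positive cone of $L^2$. Hence
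it has a minimizer $u$, and $u\in L^1$. Put $g=\rho-\partial^2u-\kappa u$. Adding
positive elements of $L^1\cap L^2$ to $u$ shows that $g\le\frac12$. Multiplying
$u$ by scalars shows that $\tau((\frac12-g)u)=0$. Thus $gp=\frac12p$, where $p$
is the support of $u$. Also
$$
(1-p)g(1-p)=(1-p)(\rho+2aua)(1-p)\ge0 .
$$
It follows that $0\le g\le\frac12$, that
$\tau(g)=\tau(\rho)-\kappa\tau(u)\le s$, and that $\rank u\le2s$. Moreover,
$$
\|\partial^2u\|_2^2+2\kappa\|\partial u\|_2^2\le\|\rho-g\|_2^2
\le\|\rho\|_2^2+\|g\|_2^2\le2s.
$$

We estimate the three terms of $\rho=g+\partial^2u+\kappa u$. First,
$\tau(g\widehat T)\le\frac12\sigma_{2s}(T)$. Next, $\partial_f\partial u$ has
rank at most $8s$, so by \eqref{comm}
$$
|\tau(\partial^2u\cdot\widehat T)|=|\tau(\partial_f\partial u\cdot\partial J)|
\le\sqrt{8s}\,\|\partial^2u\|_2\|K\|\le4s\|K\|.
$$
Finally,
$\kappa|\tau(u\widehat T)|\le\kappa\|\partial_fu\|_1
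\le\kappa\sqrt{4s}\,\|\partial u\|_2\le2s\sqrt\kappa$.
Letting $\kappa\to0$, we obtain \eqref{doub}.\bl

\section{\bf A variational problem for spectral projections}\label{var}

In this section $\N$ is a von Neumann algebra with a finite normal faithful trace
$\tau$. For a projection $P$ and an invertible $G$ in $\N$, let
$$
G\cdot P=GP(PG^*GP)^{-1}PG^*
$$
be the projection onto the range of $GP$; the inverse is taken in $P\N P$. This
is a group action, and it preserves order and trace. If $v\ge0$ and $q$ is the
projection onto $\ker v$, then $qe^{\pm v}=q$ and $Pe^{-2v}P\le P\le Pe^{2v}P$.
Therefore
\begin{equation}\label{sign}
q(e^{v}\cdot P)q\le qPq\le q(e^{-v}\cdot P)q.
\end{equation}

A self-adjoint operator with finite spectrum can be written as
$A=\lambda_0+\sum_{j=1}^kd_jP_j$, with $d_j>0$ and projections
$P_1\ge\dots\ge P_k$. Put $G\cdot A=\lambda_0+\sum d_j\,G\cdot P_j$. For
Lipschitz $f$ we have
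\begin{equation}\label{calc}
f(G\cdot A)=f(\lambda_0)+\sum_jc_jd_j\,G\cdot P_j,\qquad|c_j|\le\|f'\|_\infty,
\end{equation}
where the $c_j$ do not depend on $G$. We call a pair $(A,B)$ {\it generic} if $A$
has this form and $B=G_0\cdot A$, where $G_0$ is invertible and each $P_jG_0P_j$
is invertible in $P_j\N P_j$. We then put $Q_j=G_0\cdot P_j$.

The functional in the next proof is of the type introduced by Kempf and Ness
\cite{KN}, with an added $L^1$ penalty.

\begin{lem}\label{crit}
Let $(A,B)$ be generic and let $t,\gamma>0$. There are self-adjoint $u,Y\in\N$
such that
\begin{equation}\label{Y}
\|Y\|\le1,\qquad(1-Y)u_+=(1+Y)u_-=0,
\end{equation}
and $\|e^{-u}\cdot A-e^u\cdot B-tY\|_2\le\gamma$.
\end{lem}

\Pf Put $\ell_P(G)=\frac12\tau\big(\log(PG^*GP+1-P)\big)$ and
$$
F(u)=\sum_jd_j\big(\ell_{P_j}(e^{-u})+\ell_{Q_j}(e^u)\big),\qquad u=u^*\in\N.
$$

We first show that $F$ is bounded below. Fix $j$ and drop the index. The partial
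isometry $V=G_0P(PG_0^*G_0P)^{-1/2}$ satisfies $V^*V=P$ and $VV^*=Q$, and $PV$ is
invertible in $P\N P$. By polar decomposition,
$$
PV=(e^{-u}P)^*(e^uV)=(Pe^{-2u}P)^{1/2}\,C\,(V^*e^{2u}V)^{1/2},
$$
where $C$ is an invertible contraction in $P\N P$. The Fuglede--Kadison
determinant $\Delta(x)=\exp\tau(\log|x|)$ is multiplicative on the invertible
elements of $P\N P$ \cite{FuK}. Hence
$\ell_P(e^{-u})+\ell_Q(e^u)\ge\log\Delta(PV)$, which does not depend on $u$.

Along a smooth path of invertible operators the derivative of $\ell_P(G)$ is
$\operatorname{Re}\tau\big((G\cdot P)\dot GG^{-1}\big)$. By Duhamel's formula,
the derivative of $F$ at $u$ in a self-adjoint direction $v$ is therefore
$-\tau(g\,\Gamma v)$, where
$$
g=e^{-u}\cdot A-e^u\cdot B,\qquad
\Gamma v=\frac12\int_{-1}^1e^{ru}ve^{-ru}\,dr.
$$
On $L^2$ the operator $\Gamma$ is the function $x^{-1}\sinh x$ of the
self-adjoint operator $[u,\cdot\,]$. So $\Gamma$ is self-adjoint and $\Gamma\ge1$.

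Let $\eta>0$. The function $\Phi(u)=F(u)+t\|u\|_1$ is continuous and bounded
below on the self-adjoint part of $\N$. By Ekeland's principle \cite{Ek} there is
$u$ with $\Phi(u+v)\ge\Phi(u)-\eta\|v\|$ for all self-adjoint $v$. Let
$\mathcal Y$ be the set of self-adjoint contractions $Y$ with
$\tau(Yu)=\|u\|_1$. This is the subdifferential of the $L^1$ norm at $u$. Its
elements satisfy $\tau((1-Y)u_+)+\tau((1+Y)u_-)=0$, and hence \eqref{Y}. In
particular they commute with $u$ and are fixed by $\Gamma$.

The set $\mathcal Y$ is convex and closed in $L^2$. Let $Y$ be its nearest point
to $g/t$, and put $w=g-tY$. The one-sided derivative of $\|\cdot\|_1$ at $u$ in
the direction $w$ is $\max_{Y'\in\mathcal Y}\tau(Y'w)=\tau(Yw)$. Thus
$$
-\eta\|w\|\le-\tau(g\,\Gamma w)+t\tau(Yw)=-\tau(w\,\Gamma w)\le-\|w\|_2^2 .
$$
Since $\|w\|\le2\|A\|+t$, it remains to take $\eta$ small.\bl

\begin{lem}\label{kato}
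Let $(A,B)$ be generic, let $u$ and $Y$ satisfy \eqref{Y}, and put
$A^\flat=e^{-u}\cdot A$, $B^\flat=e^u\cdot B$. If $|Y|\le X\le1$ and
$\|f'\|_\infty\le1$, then
$$
\Big|\tau\Big(X\big(f(A)-f(B)-f(A^\flat)+f(B^\flat)\big)\Big)\Big|
\le\tau\big(Y(A-B-A^\flat+B^\flat)\big).
$$
\end{lem}

\Pf By \eqref{calc} it suffices to show that $|\tau(XD)|\le\tau(YD)$ for
$D=P-e^{-u}\cdot P+e^u\cdot Q-Q$, where $P=P_j$ and $Q=Q_j$. We have
$D=D_++D_-$ with
\begin{align*}
D_+&=(P-e^{-u_+}\cdot P)+(e^{u_+}\cdot Q-Q),\\
D_-&=(P'-e^{u_-}\cdot P')+(e^{-u_-}\cdot Q'-Q'),
\end{align*}
where $P'=e^{-u_+}\cdot P$ and $Q'=e^{u_+}\cdot Q$. Both $D_\pm$ have trace zero.
Let $q_\pm$ be the projection onto $\ker u_\pm$. By \eqref{sign},
$q_+D_+q_+\le0$ and $q_-D_-q_-\ge0$. Now $0\le1-X\le1\mp Y$, and by \eqref{Y}
the operator $1\mp Y$ is supported in $q_\pm$. Hence
$$
|\tau(XD_\pm)|=|\tau((1-X)D_\pm)|\le\mp\tau\big((1\mp Y)D_\pm\big)=\tau(YD_\pm).
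$$
Adding these two inequalities completes the proof.\bl

\section{\bf Partial sums of eigenvalues}\label{sums}

For matrices, Lidskii's theorem gives
$|\trace(f(A)-f(B))|\le\|f'\|_\infty\|A-B\|_1$. An operator that is small in $L^2$
can have a large trace. Nevertheless, the bound survives, with the same constant,
when $f(A)-f(B)$ is replaced by a good $L^2$ approximation of finite rank.

\begin{thm}\label{key}
Let $f$ be real, $\|f'\|_\infty\le1$, $\|A-B\|_1\le\delta$ and $T=f(A)-f(B)$. If
$Z\in L^2$ is self-adjoint and $\rank Z\le n<\infty$, then
$$
|\tau(Z)|^{1/2}\le\delta^{1/2}+\big(\sqrt n\,\|T-Z\|_2\big)^{1/2}.
$$
\end{thm}

\Pf {\it Step 1: reduction to a finite trace.} By \eqref{HS}, we may approximate
$A$, $B$ and $Z$ with errors tending to zero in $L^2$, provided the bounds
$\delta$ and $n$ are kept. Let $E$ be the spectral projection of $B$ for
$[-R,R]$. Replacing $K$ by $EK^{[r]}E$ and $Z$ by $EZE$, with $r$ and $R$ large,
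we may assume that $K$ and $Z$ are supported in a projection $p\le E$ of finite
trace.

We now use the Weyl--von Neumann argument. Split $[-R,R]$ into $N$ equal
intervals, with spectral projections $E_i$, and let $q$ be the sum of the range
projections of the operators $E_ip$. Then $p\le q\le E$, $\tau(q)\le N\tau(p)$,
and $q$ commutes with each $E_i$. Hence
$\|(1-q)Bq\|_2\le2R(\tau(p)/N)^{1/2}$. Subtract $(1-q)Bq$ and its adjoint from
both $A$ and $B$. The new operators commute with $q$, are bounded on its range,
and coincide on its kernel. So we may replace $\M$ by $q\M q$, that is, assume
that $\tau(1)<\infty$ and $A,B\in\M$.

{\it Step 2: passage to a generic pair.} Fix $t,\gamma>0$. Put $A_l=B+lK/m$ and
consider in $\N=M_m(\M)$ the operators
$$
\widetilde A=\diag(A_m,A_1,\dots,A_{m-1}),\qquad
\widetilde B=\diag(A_0,A_1,\dots,A_{m-1}).
$$
Then $\widetilde A-\widetilde B=K\oplus0$ and
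$f(\widetilde A)-f(\widetilde B)=T\oplus0$. We identify $Z$ with $Z\oplus0$. For
a cyclic permutation matrix $W$ we have $W\widetilde AW^*=\diag(A_1,\dots,A_m)$,
and so $\|W\widetilde AW^*-\widetilde B\|_2=m^{-1/2}\|K\|_2$.

Take $m$ large, and then approximate $\widetilde A$ in norm by an operator
$A'=\lambda_0+\sum d_jP_j$ with finite spectrum. In a finite algebra the
invertible elements form a dense open set. Hence arbitrarily close to $W$ there
is an invertible $G_0$ with all $P_jG_0P_j$ invertible in $P_j\N P_j$. With
$B'=G_0\cdot A'$ we obtain a generic pair such that
$$
\|A'-\widetilde A\|_2+\|B'-\widetilde B\|_2\le\gamma.
$$

{\it Step 3: the estimate.} Apply Lemma \ref{crit} to $(A',B')$, and put
$y=\|Y\|_2$, $A^\flat=e^{-u}\cdot A'$, $B^\flat=e^u\cdot B'$. Let
$V=(1-|Y|)^{1/2}$, let $\Pi$ be the range projection of $VZ$, and put
$$
X=|Y|+V\Pi V=1-V(1-\Pi)V.
$$
Then $|Y|\le X\le1$, $XZ=Z$ and $\|X\|_2\le y+\sqrt n$.

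The right-hand side in Lemma \ref{kato} is at most $\delta+2\gamma y-ty^2$. It is
also nonnegative, so $y\le(\delta/t)^{1/2}+2\gamma/t$. By \eqref{HS},
$\|f(A^\flat)-f(B^\flat)\|_2\le ty+\gamma$. Lemma \ref{kato} now gives
$$
\big|\tau\big(X(f(A')-f(B'))\big)\big|
\le\delta+2\gamma y-ty^2+(y+\sqrt n)(ty+\gamma),
$$
and the terms $ty^2$ cancel. Put $\theta=\|T-Z\|_2$. Since $\tau(Z)=\tau(XZ)$ and
$\|f(A')-f(B')-Z\|_2\le\theta+\gamma$, we get
$$
|\tau(Z)|\le\delta+\sqrt n\,ty+(y+\sqrt n)\theta+\gamma(4y+2\sqrt n).
$$
Insert the bound for $y$ and let $\gamma\to0$. This gives
$$
|\tau(Z)|\le\delta+(nt\delta)^{1/2}+(\delta/t)^{1/2}\theta+\sqrt n\,\theta .
$$
The infimum of the right-hand side over $t>0$ is
$\big(\delta^{1/2}+(\sqrt n\,\theta)^{1/2}\big)^2$.\bl

In the next theorem there is no summability assumption.

\begin{thm}\label{kyfan}
For each $\e>0$ there is a constant $C_\e$, depending only on $\e$, with the
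following property. If $f$ is real, $\|f'\|_\infty\le1$, and both $K=A-B$ and
$T=f(A)-f(B)$ belong to $\M$, then
$$
|\tau(T^{[s]})|\le(1+\e)\sigma_s(K)+C_\e\,s\big(\mu_s(T)+\mu_s(K)\big),
\qquad s>0.
$$
\end{thm}

\Pf Put $B_1=B+K^{[s]}$, $T_1=f(B_1)-f(B)\in L^2$ and $S=f(A)-f(B_1)=T-T_1$. Let
$$
\delta=\sigma_s(K),\qquad\beta=s\mu_s(T)+\sigma_s(S).
$$
By \eqref{weak}, $\mu_r(T_1)\le c\delta/r$ for all $r>0$. So for $k\ge1$ we have
$\mu_{2^ks}(S)\le\mu_s(T)+2^{1-k}c\delta/s$. Since $\|A-B_1\|\le\mu_s(K)$, Lemma
\ref{bds} yields
\begin{equation}\label{beta}
\beta\le2s\mu_s(T)+2^{1-k}c\delta+(4k+8)s\mu_s(K).
\end{equation}

Let $Z=T_1^{[2s]}$. As $\mu_{2s}(T_1)\le\mu_s(T)+\mu_s(S)\le\beta/s$, we have
$\|T_1-Z\|\le\beta/s$ and
$$
\|T_1-Z\|_2^2\le\int_0^\infty\min(\beta/s,\,c\delta/r)^2\,dr=2c\delta\beta/s.
$$
The operator $T^{[s]}-Z=(T^{[s]}-T)+S+(T_1-Z)$ has rank at most $3s$. Hence
$$
\|T^{[s]}-Z\|_1=\sigma_{3s}(T^{[s]}-Z)\le3s\mu_s(T)+3\sigma_s(S)+3\beta=6\beta.
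$$
Theorem \ref{key} for the pair $(B_1,B)$, followed by Young's inequality, gives
$$
|\tau(T^{[s]})|\le\big(\delta^{1/2}+(4c\delta\beta)^{1/4}\big)^2+6\beta
\le(1+\e/2)\delta+C'_\e\beta .
$$
It remains to use \eqref{beta} with $k$ so large that
$2^{1-k}cC'_\e\le\e/2$.\bl

\section{\bf The trace formula for arbitrary monotone traces}\label{formula}

We need the following known fact \cite{ADS}, \cite{PSZ}. If $A-B\in L^1\cap\M$,
there is a unique $\xi_{A,B}\in L^1(\R)$ such that
$\tau(h(A)-h(B))=\int h'\xi_{A,B}\,ds$ for all $h\in C_c^\infty(\R)$ and all
rational functions $h$ bounded on $\R$. It is real, it satisfies
$\|\xi_{A,B}\|_{L^1}\le\|A-B\|_1$, and it is nonnegative if $A\ge B$.

We identify the dual of $L^\infty(\R)$ with the space of bounded finitely
additive measures that vanish on Lebesgue null sets. We can now state the main
result.

\begin{thm}\label{main}
Let $\f$ be a monotone trace on an ideal $\I$ of $\M$, and let $A$ and $B$ be
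self-adjoint operators affiliated with $\M$ such that $A-B\in\I$. Then there is a
real $\nu\in L^\infty(\R)^*$ with $\|\nu\|\le\f(|A-B|)$ such that
$$
\f\big(f(A)-f(B)\big)=\int_\R f'\,d\nu
$$
for every Lipschitz function $f$ with $f(A)-f(B)\in\I$. Moreover:

{\rm(a)} if $A\ge B$, then $\nu\ge0$;

{\rm(b)} if $\f$ is singular, then $\int g\,d\nu=\f\big(g(B)(A-B)\big)$ for
$g\in C_0(\R)$;

{\rm(c)} if $\f=\tau$ and $\I=L^1\cap\M$, then one can take
$d\nu=\xi_{A,B}\,ds$.
\end{thm}

By \eqref{ol}, the theorem applies to every $f\in\OL(\R)$ when $\X$ is closed
under submajorization. This is so for $L^1\cap\M$ and for Marcinkiewicz ideals.

\medskip

\Pf Put $K=A-B$ and $T=f(A)-f(B)$. Replacing $f$ by $\bar f$ replaces $T$ by
$T^*$, so we may assume that $f$ is real and $\|f'\|_\infty\le1$. By \eqref{cut},
$$
\sigma_s(T_+)-\sigma_s(T_-)\le\tau(T^{[s]})+s\mu_s(T).
$$
The function $x=\mu(T)+\mu(K)$ lies in $\X$, and
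$sx(s)\le2\int_{s/2}^sx=2\int_0^s(x-\D x)$. So Theorem \ref{kyfan} gives, with
$C=2C_\e+2$,
$$
\mu(T_+)+C\,\D x\prec\mu(T_-)+(1+\e)\mu(K)+Cx .
$$
Apply $\omega$. The terms containing $C$ cancel by \eqref{dil}, and we get
$\f(T)\le(1+\e)\f(|K|)$. Letting $\e\to0$ and also using $-f$, we conclude that
\begin{equation}\label{sharp}
\big|\f\big(f(A)-f(B)\big)\big|\le\|f'\|_\infty\,\f(|A-B|)
\end{equation}
for all real Lipschitz $f$ with $f(A)-f(B)\in\I$. The derivatives of these
functions form a linear subspace of real $L^\infty(\R)$, and the Hahn--Banach
theorem provides $\nu$.

(a) Taking $f(s)=s$ gives $\nu(\R)=\f(K)$. If $K\ge0$, then $\|\nu\|\le\nu(\R)$,
and so $\nu\ge0$.

(b) Take $f(s)=(s-z)^{-1}$ with $z\notin\R$. By the resolvent identity and
\eqref{sing},
$$
\int(s-z)^{-2}\,d\nu(s)=\f\big((B-z)^{-1}(A-z)^{-1}K\big)=\f\big((B-z)^{-2}K\big).
$$
The functions $(s-z)^{-2}$ span a dense subspace of $C_0(\R)$, and (b) follows.

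(c) Let $T\in L^1\cap\M$ and $\e>0$. Choose $r$ and a spectral projection $E$ of
$B$ for a bounded interval so that $B_1=B+EK^{[r]}E$ satisfies
$\|A-B_1\|_1\le\e$. The operators $B_1$ and $B$ commute with $E$, are bounded on
its range, and coincide on its kernel. Hence $h(B_1)-h(B)$ depends only on the
values of $h$ on a certain bounded interval, and $\xi_{B_1,B}$ vanishes outside
that interval.

Put $\zeta(s)=(s-i)/(s+i)$, $U=\zeta(B_1)$ and $V=\zeta(B)$. Then
$\rank(U-V)\le r$. Choose a real Lipschitz function $F$ on the unit circle with
$F\circ\zeta=f$ on our interval, so that $f(B_1)-f(B)=F(U)-F(V)$.

Let $q$ be a trigonometric polynomial of degree at most $N$. The range of
$q(U)-q(V)$ lies in the span of the ranges of $U^k(U-V)$, $-N\le k<N$, so its rank
is at most $2Nr$. Write $q(U)-q(V)$ as a Cauchy integral over the circles
$|z|=e^{\pm1/N}$. On these circles $(z-U)^{-1}-(z-V)^{-1}$ has rank at most $r$
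and norm $O(N)$, while the mean of $|q|$ is at most $e$ times its mean over the
unit circle. Hence $\|q(U)-q(V)\|_1\le CrN\|q\|_{L^1}$, and so
\begin{equation}\label{poly}
\|q(U)-q(V)\|_2^2\le2CrN\|q\|_{L^1}\|q\|_{L^\infty}.
\end{equation}

Let $q_j$ be the de la Vall\'ee Poussin mean of $F$ of order $2^j$. By Jackson's
inequalities, $\|F-q_j\|_{L^\infty}=O(2^{-j})$ and $\|F-q_j\|_{L^1}=o(2^{-j})$.
Also $q_j'\to F'$ boundedly almost everywhere. Applying \eqref{poly} to
$q_{k+1}-q_k$ and summing over $k\ge j$, we find that
$$
\big\|f(B_1)-f(B)-\big(q_j(U)-q_j(V)\big)\big\|_2=o(2^{-j/2}).
$$
Since $T\in L^1$, we also have $\|T-T^{[s]}\|_2^2\le\mu_s(T)\|T\|_1=o(1/s)$ as
$s\to\infty$. Thus
$$
Z_j=T^{[2^j]}-\big(q_j(U)-q_j(V)\big)
$$
has rank $O(2^j)$, and $\|f(A)-f(B_1)-Z_j\|_2=o(2^{-j/2})$. Theorem \ref{key} for
the pair $(A,B_1)$ shows that $\limsup|\tau(Z_j)|\le\e$.

On the other hand, $q_j\circ\zeta$ is a bounded rational function, so
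$$
\tau(Z_j)=\tau(T^{[2^j]})-\int(q_j\circ\zeta)'\xi_{B_1,B}\,ds
\longrightarrow\tau(T)-\int f'\xi_{B_1,B}\,ds.
$$
By uniqueness, $\xi_{A,B}-\xi_{B_1,B}=\xi_{A,B_1}$, and the $L^1$ norm of this
function is at most $\e$. Hence $|\tau(T)-\int f'\xi_{A,B}\,ds|\le2\e$, and $\e$
is arbitrary.\bl

\section{\bf The maximal classes of functions and of traces}\label{max}

In this section $\M=\BH$, with $\mathscr H$ infinite-dimensional. For a singular
trace let $\nu_0$ be the Borel measure defined by
$\int g\,d\nu_0=\f(g(B)(A-B))$, $g\in C_0(\R)$. For bounded operators this is the
spectral shift measure considered in \cite{DS}.

\begin{thm}\label{classes}
Let $\f\ne0$ be a singular monotone trace, and suppose that $\X$ is closed under
submajorization. Let $f$ be a Lipschitz function.

{\rm(a)} The inclusion $f(A)-f(B)\in\I$ and formula \eqref{gen} hold for all
pairs with $A-B\in\I$ if and only if $f\in\OL(\R)$.

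{\rm(b)} For $f\in\OL(\R)$, the formula $\f(f(A)-f(B))=\int f'\,d\nu_0$ holds for
all bounded pairs with $A-B\in\I$ if and only if $f'$ is continuous.
\end{thm}

\Pf Fix a nonincreasing positive sequence $\{x_n\}$ with $\diag\{x_n\}\in\I$ and
$\f(\diag\{x_n\})=1$.

(a) Sufficiency follows from \eqref{ol} and Theorem \ref{main}. Let
$f\notin\OL(\R)$. Then for each $m\ge1$ there are Hermitian matrices $X_m$ and
$Y_m$, of size at most $2^{l_m}$ say, with
$\|f(X_m)-f(Y_m)\|_1>4^m\|X_m-Y_m\|_1$; see \cite{AP1}. Dividing the segment
between them into equal parts, we find for all sufficiently large $n$, say
$n\ge n_m$, matrices $A_{mn}$ and $B_{mn}$ of the same size with
$$
\|A_{mn}-B_{mn}\|_1\le2^{-m}x_n,\qquad
\|f(A_{mn})-f(B_{mn})\|_1\ge2^{m-1}x_n.
$$

Let $A$ and $B$ be the direct sums of all these matrices. The blocks of $A-B$ with
a given $n$ have total trace norm at most $x_n$. So
$\mu(A-B)\prec\mu(\diag\{x_n\})$ and $A-B\in\I$. For $T=f(A)-f(B)$, the blocks
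with a given $m$ show that
$$
2^{m-1}\D^{l_m}\mu\big(\diag\{x_n\}_{n\ge n_m}\big)\prec\mu(T).
$$
If $T$ were in $\I$, then \eqref{dil} and the singularity of $\f$ would give
$\f(|T|)\ge2^{m-1}$ for every $m$, which is impossible.

(b) If $f'$ is continuous, change $f$ outside an interval containing both spectra
to a compactly supported $C^1$ function, and apply Theorem \ref{main}(b).

Otherwise there are points $\lambda_k\to\lambda$ with
$f'(\lambda_k)\to b\ne f'(\lambda)$. If $k(n)\to\infty$ slowly enough, then
$\big(f(\lambda_{k(n)}+x_n)-f(\lambda_{k(n)})\big)/x_n\to b$. Put
$B=\diag\{\lambda_{k(n)}\}$ and $A=B+\diag\{x_n\}$. By \eqref{sing}, $\nu_0$ is
the unit mass at $\lambda$, whereas $\f(f(A)-f(B))=b$.\bl

The function $s^2\sin(1/s)$ is operator Lipschitz (see \cite{AP1}) and has a
discontinuous derivative. So for singular traces the measure $\nu_0$ does not
serve the whole of $\OL(\R)$, and this is why $\nu$ is only finitely additive.

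There are positive traces that are not monotone \cite{KS}. We finish by showing
that Theorem \ref{main} fails for each of them, already for $f=\sin$.

\begin{thm}
Let $\f$ be a positive unitarily invariant linear functional on an ideal $\I$ of
compact operators. Suppose that $\f(\sin A-\sin B)\le\f(A-B)$ whenever $A\ge B$
and both differences lie in $\I$. Then $\f$ is monotone.
\end{thm}

\Pf If $\I$ consists of finite rank operators, then $\f$ is a nonnegative multiple
of the usual trace. Otherwise fix an orthonormal basis $\{e_n\}$ and numbers
$z_n>0$ with $\diag\{z_n\}\in\I$. Let $X,Y\in\I$ be positive, with singular values
$x_n$ and $y_n$, and let $\mu(Y)\prec\mu(X)$. We must show that $\f(Y)\le\f(X)$.

We first recall the usual construction from the Schur--Horn theorem. If $y_1>0$,
take $k$ with $x_k\ge y_1>x_{k+1}$, and take a unit vector $v_1$ with
$(Xv_1,v_1)=y_1$ in the span of the $k$th and $(k+1)$st eigenvectors of $X$.
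Compressing $X$ to $v_1^\perp$ replaces $x_k,x_{k+1}$ by $x_k+x_{k+1}-y_1$, and the
new sequence submajorizes $y_2,y_3,\dots$. Continue in this way, and put $v_n=0$
if $y_n=0$. We obtain a contraction $L:e_n\mapsto v_n$ such that $L^*XL$ has
diagonal $\{y_n\}$.

Fix $\e,\eta>0$. Let $B=\diag\{b_n\}$, where the $b_n$ are widely spaced integer
multiples of $2\pi$, and let $A=B+\e L^*XL$. Then $\sin B=0$ and $A=H+N$, where
$H=\diag\{h_n\}$, $h_n=b_n+\e y_n$, and $N$ is a bounded operator with zero
diagonal that does not depend on the $b_n$.

Since $Ne_n\perp e_n$, we can solve $(H-h_n)w_n=Ne_n$ with
$\|w_n\|\le\|N\|/\inf_{m\ne n}|h_m-h_n|$. Then $(A-h_n)(e_n-w_n)=-Nw_n$, and the
spectral theorem gives
$$
\|(\sin A-\sin h_n)e_n\|\le(\|N\|+2)\|w_n\|.
$$
We choose the $b_n$ so far apart that the right-hand side is at most
$\eta2^{-n}z_n$ for every $n$. Then $\sin A-\sin H=C\diag\{z_n\}$ with
$\|C\|\le\eta$. Hence $\sin A-\sin B\in\I$, and the hypothesis gives
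$$
\f\big(\diag\{\sin\e y_n\}\big)-\eta\,\f\big(\diag\{z_n\}\big)
\le\e\f(L^*XL)\le\e\f(X).
$$
Let $\eta\to0$, divide by $\e$, and let $\e\to0$. We obtain
$\f(Y)=\f(\diag\{y_n\})\le\f(X)$.\bl

\end{document}
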